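\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EG}{\mathbb{E}_\Gamma}

\begin{document}
\title{\bf Heat conduction and Fourier's law \\ on arbitrary networks of locally confined particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the master equation for the energies of locally confined hard discs on an arbitrary finite network of cells, with arbitrary collision frequencies, between thermostats at temperatures $T_1>T_2$. We compare the stationary heat current with the one predicted by Fourier's law when the conductance of each bond is its collision frequency. Whatever the size and geometry of the network, we prove that their ratio lies between $0.9955$ and $1$ in linear response, and between $0.7$ and $4$ at all temperatures. In the macroscopic limit it lies between $0.97$ and $(T_1/T_2)^{1/900}$, arbitrarily far from equilibrium. Neither periodicity nor local equilibrium is assumed, so that the results apply to disordered porous media.
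\end{abstract}

\maketitle

The proportionality between heat flux and temperature gradient dates from Fourier's treatise of 1822 \cite{F1822}, and Kirchhoff showed in 1847 how a linear law of this kind fixes the currents in a network of any shape \cite{K1847}. Its microscopic justification has come much more slowly \cite{BLR}. In 1982, Kipnis, Marchioro and Presutti obtained it for a stochastic model whose current is the gradient of a local function \cite{KMP}. In 2008, Gaspard and Gilbert proposed a mechanical route \cite{GG08}. They reduced the dynamics of confined, rarely colliding hard discs to a master equation for the energies, and concluded that the conductivity of a periodic lattice equals the binary collision frequency in lattice units.

This equality is not exact. Sasada showed that the current is not a gradient, and that the Green-Kubo conductivity of the chain is therefore strictly smaller \cite{Sasada}. For hard spheres the relative deficit was evaluated numerically at $3.7\times10^{-4}$ \cite{GG17}. A variational principle giving lower bounds has recently been formulated for chains \cite{GG26}, following work of Gao and of Shapira described there. Far from equilibrium, the closest result is that of Peng, Deng and Zou \cite{PDZ}. For a periodic chain of balls and pistons, they derived the exchange process and proved Fourier's law, with a constant defined by a variational formula. These results rest on translation invariance and on the limit of infinite length.

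The pores of an aerogel \cite{HP94}, however, form an irregular network. Moreover, the collision frequency of two cells vanishes as the cube of the distance to a geometric threshold \cite{GG08}, so that mild disorder produces very unequal bonds. In this Letter we show that the collision frequencies determine the heat current on every network, within explicit bounds. We take the master equation as the starting point and do not address its derivation from the billiard.

The cells are the vertices of a finite connected graph $V$. Each holds one disc of energy $\epsilon_a=|\mathbf v_a|^2/2$, with mass and Boltzmann's constant equal to one. The bond $e=(a,b)$ has the equilibrium collision frequency $c_e\sqrt T$, where $c_e>0$ is arbitrary. Two disjoint nonempty sets of cells, $V_1$ and $V_2$, act as thermostats. Their velocities are drawn afresh at all times from Maxwellians at $T_1>T_2>0$.

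In Eqs.~(4)--(6) of Ref.~\cite{GG08}, the directions of the velocities are independent and uniform. By isotropy we may take the collision axis as the first coordinate axis. A collision then applies the map $\sigma_e$ which exchanges $v_a^1$ and $v_b^1$, at the rate $c_e\sqrt\pi\,(v_a^1-v_b^1)_+$. Let $A=|v_a^1|$ and $B=|v_b^1|$. After averaging over the signs, the rate is $c_ek_e$ and the energy passed from $a$ to $b$ is $\eta_e$, where
\begin{equation}
k_e=\frac{\sqrt\pi}{2}\max(A,B),\qquad \eta_e=\frac{A^2-B^2}{2}.
\end{equation}
The generator thus maps a function $G$ of the interior energies to $\sum_ec_ek_e(G\circ\sigma_e-G)$, averaged over the directions and the thermostat velocities.

We show below that the stationary state is unique. We write $\av{\cdot}$ for its average, directions and thermostats included, and $\av{\cdot}_T$ for the equilibrium average. The current on a bond is $c_ej_e$, with $j_e=\av{k_e\eta_e}$, and $J$ is the total current out of $V_1$. We also define
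\begin{equation}
h_a=\frac{\sqrt{2\pi}}{6}\av{|v_a^1|^3},\qquad \Phi(T)=\frac23T^{3/2}.
\end{equation}
For a Maxwellian at temperature $T$, one has $h_a=\Phi(T)$. With $\nabla_eh=h_a-h_b$, Fourier's law with conductances $c_e\sqrt T$ reads $j_e=\nabla_eh$.

Let $u$ be the potential of the resistor network with conductances $c_e$. It equals $1$ on $V_1$ and $0$ on $V_2$, and is harmonic elsewhere. We orient the bonds so that $\nabla_eu\ge0$. The effective conductance is $C=\sum_ec_e(\nabla_eu)^2$, and Fourier's law predicts $J=C\Delta\Phi$, with $\Delta\Phi=\Phi(T_1)-\Phi(T_2)$. We measure its global and local accuracy by
\begin{equation}
\Theta=\frac{J}{C\Delta\Phi},\qquad
R^2=\frac{\sum_ec_e(j_e-\nabla_eh)^2}{C(\Delta\Phi)^2}.
\end{equation}
Finally, let $\tau=T_2/T_1$ and
\begin{equation}
\frac1\theta=1+\delta^2=\frac{5\sqrt2}{3}\ln(1+\sqrt2)-\frac49(1+\sqrt2)=1.004433\ldots,
\label{theta}
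\end{equation}
so that $\theta=0.99558\ldots$ and $\delta^2<1/225$. Our results are the following.

(i) \emph{On every network,}
\begin{equation}
\theta\,\tau^4\le\Theta\le\tau^{-4}.
\label{res1}
\end{equation}
\emph{Moreover, $R\le1-\theta+o(1)$ as $\tau\to1$, uniformly over all networks.}

(ii) \emph{On every network and at all temperatures,}
\begin{equation}
0.7<\Theta<4 .
\label{res2}
\end{equation}

(iii) \emph{Let the temperatures be fixed, and consider any sequence of networks along which the mean potential drop per bond, $\mu=C^{-1}\sum_ec_e(\nabla_eu)^3$, tends to zero. Then}
\begin{equation}
\max\big(0.97,\ \theta\,\tau^{1/180}\big)\le\liminf\Theta\le\limsup\Theta\le\tau^{-1/900}.
\label{res3}
\end{equation}

The condition $\mu\to0$ is what we call the macroscopic limit. A slab of length $N$ of the square lattice has $\mu=1/N$. For $T_1=10\,T_2$, the interval (\ref{res3}) is contained in $[0.982,1.003]$. Some such condition is needed: a single bond joining the thermostats carries $J=c_e(T_1-T_2)\sqrt{(T_1+T_2)/2}$, for which $\Theta>1.03$ at the same ratio. This example also attains the upper bound $1$ in linear response.

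Several ideas in the derivation come from earlier work. The entropy balance of a subsystem goes back to Holley and Stroock \cite{HS}. Its use in velocity variables, the identification of the entropy flux, and the choice of the mean speed as a thermometer follow Ref.~\cite{PDZ}, where the subsystems are intervals. The observable $\zeta_e$ below is of the kind introduced by Gao, see Ref.~\cite{GG26}. To dispense with translation invariance, we use the equipotentials and current lines of $u$. To obtain constants independent of the network, we use an order-preserving form of the dynamics, as is known for certain gradient models \cite{FGHS}.

We begin with this order property. Let $x=\epsilon_a$ and $y=\epsilon_b$, and suppose $A>B$, so that $a$ gives energy to $b$. The tangential speed $\omega=|v_a^2|$ of the donor has density $2/(\pi A)$. Multiplied by $k_e$, this is the constant $1/\sqrt\pi$. Write $B^2=2y\cos^2\phi$, with $\phi$ uniform. Then each ordered pair of neighbors receives Poisson marks $(\omega,\phi)$, at the rate $c_e\,\ud\omega/\sqrt\pi$ on $\omega>0$, and a mark acts by
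\begin{equation}
x'=\min\Big(x,\ y\cos^2\phi+\frac{\omega^2}{2}\Big),\qquad
y'=\max\Big(y,\ x+y\sin^2\phi-\frac{\omega^2}{2}\Big).
\label{map}
\end{equation}
The energy of a thermostat is its temperature times a unit exponential variable, which we include in the mark. A mark has no effect unless $\omega^2<2x$, and energy is injected at a bounded mean rate, so the process does not explode.

Both functions in Eq.~(\ref{map}) are continuous and nondecreasing in $x$ and $y$. With common marks, the energies are therefore nondecreasing in the initial data and in $T_1,T_2$. When the two temperatures are equal, the Maxwellian product is stationary, because $\sigma_e$ preserves it and preserves $k_e$. Started from equilibrium at $T_1$, the law thus decreases stochastically in time and stays above equilibrium at $T_2$. It converges to a stationary law which satisfies
\begin{equation}
\av{G}_{T_2}\le\av{G}\le\av{G}_{T_1}
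\label{order}
\end{equation}
for every $G$ that is nondecreasing in the energies at fixed directions. By Eq.~(\ref{map}), the mean rate of transfer from $a$ to $b$ is nonincreasing in $y$. Hence $J$ is nonincreasing in $T_2$.

For uniqueness, let each interior cell in turn give energy to a neighbor closer to the thermostats, starting from the farthest. From any state with positive energies, this sequence has positive probability. It produces an absolutely continuous law whose density is positive on a small cube at the origin. Since jumps preserve absolute continuity, a stationary law has no singular part, and no two stationary laws are mutually singular. There is thus only one. We denote its density on $(\mathbb R^2)^V$ by $f$.

We turn to the entropy balance. For $\Lambda\subset V$, let $f_\Lambda$ be the marginal of $f$ and $\psi_e^\Lambda=\ln(f_\Lambda\circ\sigma_e/f_\Lambda)$. A bond inside $\Lambda$ produces entropy at the rate $c_eD_e^\Lambda$, where
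\begin{equation}
D_e^\Lambda=-\av{k_e\psi_e^\Lambda}
=\frac12\int k_e\,(f_\Lambda-f_\Lambda\circ\sigma_e)\ln\frac{f_\Lambda}{f_\Lambda\circ\sigma_e}
\ \ge\int k_e\frac{(f_\Lambda-f_\Lambda\circ\sigma_e)^2}{f_\Lambda+f_\Lambda\circ\sigma_e}.
\label{D}
\end{equation}
By convexity, $D_e^\Lambda$ increases with $\Lambda$. We write $D_e=D_e^V$. If $g$ depends on the velocities in $\Lambda$ and is odd under $\sigma_e$, then $\av{k_eg}=\frac12\int k_eg\,(f_\Lambda-f_\Lambda\circ\sigma_e)$. The Cauchy-Schwarz inequality gives the usual trade-off between current and dissipation \cite{SST},
\begin{equation}
\av{k_eg}^2\le\tfrac12\av{k_eg^2}\,D_e^\Lambda .
\label{CS}
\end{equation}

A bond with $a\in\Lambda$ and $b\notin\Lambda$ carries instead the entropy flux $c_eF_e^\Lambda$, where $F_e^\Lambda=\av{k_e\psi_e^\Lambda}$. By scaling we take $T_1=1$ from now on, so that $\av{k_e}\le1$. Dropping the indices on $\psi$, we claim that
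\begin{equation}
\av{k_e\psi_+^2}<25/4,\qquad \av{k_e\psi_+^3}\le\text{an absolute constant}.
\label{psi}
\end{equation}
Let $P(x,\hat\epsilon)$ be the joint density of $x=\epsilon_a$ and the other energies $\hat\epsilon$ of $\Lambda$. For discs, $e^\psi=P(x',\hat\epsilon)/P(x,\hat\epsilon)$. In the representation (\ref{map}), $x'<x$ when $a$ is the donor and $x'>x$ when $b$ is. In both cases $|\ud x'|=\omega\,\ud\omega$. Therefore
\[
\av{k_e\,\omega e^{-x/2}e^\psi}\le\frac1{\sqrt\pi}\int\ud x\,e^{-x/2}\int\ud x'\,\ud\hat\epsilon\,P(x',\hat\epsilon)=\frac2{\sqrt\pi}.
\]
Next, $\psi_+^2\le\lambda e^\psi+H(\lambda)$, where $H(\lambda)=\sup_s(s_+^2-\lambda e^s)$. This function vanishes for $\lambda\ge4e^{-2}$, and equals $s^2-2s$ at $\lambda=2se^{-s}$, $s\ge2$. Hence $\int_0^\infty H=4\int_2^\infty s(s-1)e^{-s}\ud s=28e^{-2}$. We take $\lambda=\frac{11}4\omega e^{-x/2}$, integrate over $\omega$ for each of the two donors, and use $\av{e^{x/2}}\le2$ from Eq.~(\ref{order}). This gives
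\[
\av{k_e\psi_+^2}\le\frac1{\sqrt\pi}\Big(\frac{11}2+\frac{448}{11}e^{-2}\Big)<6.22 .
\]
The same argument with $s_+^3$ proves the second part of Eq.~(\ref{psi}).

The balance equations are
\begin{equation}
\sum_ec_eD_e=J\Big(\frac1\tau-1\Big),\qquad
J+\sum_{e\subset\Lambda}c_eD_e^\Lambda=\sum_{e\in\partial\Lambda}c_eF_e^\Lambda ,
\label{balance}
\end{equation}
where $V_1\subset\Lambda\subset V\setminus V_2$ and $\partial\Lambda$ is the set of bonds leaving $\Lambda$. To prove them, write $\ln f_\Lambda$, or $\ln f$, as a function $G$ of the interior energies plus the terms $-\epsilon_a/T_i$ of the thermostats. The hot terms contribute $J$ to $\sum_ec_e\av{k_e\psi_e}$. The cold terms, when present, contribute $-J/\tau$. It remains to see that $G$ contributes zero. This holds by stationarity when $G$ is truncated to $[-n,n]$. The positive and negative parts of the truncated increments both increase with $n$, so their total means have equal limits. These limits are finite, by Eq.~(\ref{psi}) on $\partial\Lambda$ and by $\av{k_ee^\psi}\le\av{k_e}$ inside. This proves Eq.~(\ref{balance}), with all terms finite.

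The flux is itself controlled by the dissipation. Let $\Lambda'\supset\Lambda\cup\{b\}$ and $\varrho=f_{\Lambda'}\circ\sigma_e/f_{\Lambda'}$. Since $\psi=\psi_e^\Lambda$ is odd, $F_e^\Lambda=\av{k_e\psi_+(1-\varrho)}$. For $\varrho<1$, the quantity $(1-\varrho)^2$ is bounded both by $1$ and by $(1-\varrho)\ln(1/\varrho)$. Hence
\begin{equation}
F_e^\Lambda\le\Big[\av{k_e\psi_+^2}\,\min\big(1,D_e^{\Lambda'}\big)\Big]^{1/2}.
\label{flux}
\end{equation}

We now show that the current is close to a gradient. Let $U=\max(A,B)$, $z=\min(A,B)/U$ and $\alpha=2\sqrt2/3$. With the sign of $A-B$, we have $\eta_e=\pm U^2(1-z^2)/2$, and we define
\begin{equation}
\zeta_e=\pm\frac{\alpha}{2}U^2(1-z^3),\qquad\text{so that}\qquad
k_e\zeta_e=\frac{\sqrt{2\pi}}6(A^3-B^3).
\end{equation}
The defect in Fourier's law is thus $r_e\equiv\nabla_eh-j_e=\av{k_e(\zeta_e-\eta_e)}$. Here $\zeta_e-\eta_e=\pm U^2w(z)/2$, with
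\[
w(z)=z^2(1-\alpha z)-w_0,\qquad w_0=1-\alpha=0.05719\ldots
\]
Since $0\le z^2(1-\alpha z)\le1/6$, we have $|w|\le1/9$. Also $|w'|\le2z$.

For a function $g$ on $[0,1]$, put $G_g=\frac{\sqrt\pi}{16}U^5g(z)$. It is nondecreasing in $A$ and $B$ if $g'\ge0$ and $5g\ge zg'$. Polar coordinates in the $(A,B)$ plane give
\[
\av{G_g}_T=T^{5/2}[g],\qquad [g]\equiv\frac{15}{4\sqrt2}\int_0^{\pi/4}g(\tan\phi)\cos^5\phi\,\ud\phi .
\]
One finds $[1]=43/32$ and $[z^2]=7/32$. For $g=(1-z^2)^2$, $(1-z^2)(1-z^3)$ and $(1-z^3)^2$, the integral equals $4\sqrt2/15$, $2/5$ and $\ln(1+\sqrt2)-(4+2\sqrt2)/15$, respectively. Consequently,
\begin{equation}
[(1-z^2)^2]=1,\qquad[(1-z^2)w]=0,\qquad[w^2]=\delta^2 .
\label{gram}
\end{equation}

We apply Eq.~(\ref{CS}) to $p\eta_e+q(\zeta_e-\eta_e)$, with $p,q$ real. The factor multiplying $D_e$ is $\av{G_{\chi^2}}$, where $\chi=p(1-z^2)+qw$. We have
\[
|\chi\chi'|\le2z(|p|+|q|)(|p|+|q|/9)\le\lambda z,\qquad\lambda=4p^2+q^2 .
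\]
Both $G_{\chi^2+\lambda z^2}$ and $G_{z^2}$ are then nondecreasing. Applying Eq.~(\ref{order}) to each and subtracting gives $\av{G_{\chi^2}}\le p^2+\delta^2q^2+\lambda s$, where $s=\frac7{32}(1-\tau^{5/2})$. Optimizing over $p$ and $q$, we obtain on every bond
\begin{equation}
\frac{j_e^2}{1+4s}+\frac{r_e^2}{\delta^2+s}\le D_e .
\label{ellipse}
\end{equation}

The current is conserved at the interior cells, where $u$ is harmonic. Summation by parts therefore yields $\sum_ec_ej_e\nabla_eu=J$ and $\sum_ec_e\nabla_eh\,\nabla_eu=C\Delta\Phi$. It follows that $\sum_ec_ej_e^2\ge J^2/C$ and $R\ge|1-\Theta|$. Summing Eq.~(\ref{ellipse}) with the weights $c_e$ and using Eq.~(\ref{balance}), we arrive at
\begin{equation}
\frac{\Theta^2}{1+4s}+\frac{R^2}{\delta^2+s}\le K\Theta,\qquad
K=\frac{\tau^{-1}-1}{\int_\tau^1\sqrt T\,\ud T}.
\label{main}
\end{equation}
In particular $\Theta>0$ and $\Theta\le(1+4s)K$. Also $1\le(\Theta+R)^2\le(1+\delta^2+5s)K\Theta$. By concavity, the integral in $K$ is at least $(1-\tau)(1+\sqrt\tau)/2$, so that $K\le\tau^{-5/4}$. Furthermore $1+5s\le1+\frac{175}{64}\ln(1/\tau)\le\tau^{-11/4}$. This proves Eq.~(\ref{res1}). As $\tau\to1$, Eq.~(\ref{main}) gives $R^2\le\delta^2\Theta(1-\Theta)+o(1)\le(1-\theta)^2+o(1)$, which completes (i).

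Far from equilibrium we need a bound on $r_e$ that does not deteriorate with $s$. With $\xi=\alpha z$, we have
\[
w^2=w_0^2+z^2(1-\xi)\Big[\tfrac98\xi^2(1-\xi)-2w_0\Big].
\]
The coefficient of $z^2$ is at most $9/128-4w_0/5$ for $\xi\le3/5$, and at most $\frac25(\frac16-2w_0)$ otherwise. Both numbers are below $1/40$. The function $G_{w_0^2+z^2/40}$ is nondecreasing, so that $\av{G_{w^2}}\le43w_0^2/32+7/1280<1/100$. Equation (\ref{CS}), together with the direct estimate $r_e^2\le2\av{k_e}\av{G_{w^2}}$, now gives
\begin{equation}
r_e^2\le\min(2,D_e^\Lambda)/100\quad(e\subset\Lambda),\qquad\text{whence}\qquad(1-\Theta)^2\le K\Theta/100 .
\label{far}
\end{equation}
The quantity $K$ is a weighted mean of $T^{-5/2}$ over $[\tau,1]$ and decreases with $\tau$. For $\tau\ge1/5$ we have $K<6.6$, and hence $\Theta>0.77$. For $\tau<1/5$, the monotonicity of $J$ in $T_2$ gives $\Theta>0.77\,(1-5^{-3/2})>0.7$. For $\tau\ge1/100$ we have $K\le150$, and hence $\Theta<3.2$.

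For smaller $\tau$, the total entropy production is too large to be of use, and we must discard the part produced near the cold thermostat. To this end we take $\Lambda=\{u>t\}$ in Eq.~(\ref{balance}) and integrate against $2t\,\ud t$ over $(0,1)$. Define nonnegative numbers $n_e$, $X$ and $Y$ by
\[
n_e^2=\min\big(2,D_e^{\{u\ge u_b\}}\big),\qquad
CX^2=\sum_ec_eu_b^2n_e^2,\qquad CY=\sum_ec_e(u_a^2-u_b^2)n_e .
\]
For $t<u_b$ the bond $e$ is inside $\Lambda$, and $D_e^\Lambda\ge n_e^2$. For $u_b\le t<u_a$ it leaves $\Lambda$, and $F_e^\Lambda\le5n_e/2$ by Eqs.~(\ref{psi}) and (\ref{flux}). Using also $u_a^2-u_b^2=(\nabla_eu)^2+2u_b\nabla_eu$, we find, with $\bar J=J/C$,
\begin{equation}
\bar J+X^2\le\tfrac52Y,\qquad Y\le\sqrt2+2X .
\label{XY}
\end{equation}
On the other hand, conservation of the current gives $J=\sum_ec_e(\nabla_eh-r_e)\nabla_e(u^2)$. Since $h\ge0$ and $u_a^2-u_b^2\le2u_a(u_a-u_b)$ for any two cells,
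\[
\sum_ec_e\nabla_eh\,\nabla_e(u^2)\le2\sum_ah_au_a\sum_bc_{ab}(u_a-u_b)=2\Phi(1)\,C .
\]
With Eq.~(\ref{far}), this yields $\bar J\le4/3+Y/10$. If $\bar J\ge2.6$, then $Y>12.6$ and $X>5.5$. But Eq.~(\ref{XY}) then requires $X^2<5X+1$, a contradiction. Thus $\bar J<2.6$, and $\Theta<3.9/0.999<4$ for $\tau<1/100$. This completes (ii).

We come to (iii), for which we first establish local equilibrium along a path of cells. Let its length $n$ be fixed, and let the $D_e$ of its bonds tend to zero. By Eq.~(\ref{D}), for every $k_0>0$,
\[
\|f-f\circ\sigma_e\|_1\le2\,\mathrm{Prob}(k_e<k_0)+\sqrt{2D_e/k_0}.
\]
By Eq.~(\ref{order}), the probability is at most its equilibrium value at $T_2$, so the norm tends to zero. Moreover, $f$ is invariant under orthogonal maps of each single velocity. Every rotation of the $2n$ velocity components of the path is a product of a bounded number of such maps and of the $\sigma_e$, as one sees by decomposing it into rotations of coordinate planes. Hence $\|f-\bar f\|_1\to0$, where $\bar f$ is the average of $f$ over these rotations.

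Let $m_a=\sqrt{\pi/2}\,\av{|v_a^1|}$, which lies in $[\sqrt\tau,1]$. Let $G$ be a function of the velocities of the path, homogeneous of degree one and bounded on the unit sphere. Under $\bar f$, as in equilibrium, its mean is its spherical average times the mean radius. Second moments are bounded by Eq.~(\ref{order}), so for any cell $a$ of the path,
\begin{equation}
\av{G}-m_a\av{G}_1\to0 .
\label{leq}
\end{equation}
We draw two consequences, which involve windows of $L$ cells. In them, $o(1)$ refers to the limit $\max D_e\to0$ along the path, followed by $L\to\infty$. It is uniform in the network and in the path.

The first consequence bounds the variation of $m_a$ along a path, of any length, which ends in $V_2$. We prolong the path by fictitious independent Maxwellian cells at $T_2$, whose bonds have $D_e=0$. To any $L$ cells we attach the thermometer
\[
M=\Big(\frac{\sqrt{2\pi}}{4L}\sum_i|v_i^1|^3\Big)^{1/3}.
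\]
For consecutive cells starting at $a$, Eq.~(\ref{leq}) gives $\av{M}=m_a+o(1)$. In a block of $L+1$ consecutive cells, let $M^{(i)}$ be the thermometer with cell $i$ omitted. The difference between two successive positions of the window is the sum, over the $L$ bonds of the block, of
\[
M^{(b)}-M^{(a)}\equiv k_eg_e/(2L).
\]
The function $g_e$ is odd under $\sigma_e$ and homogeneous of degree zero. It is bounded, because $M$ is a norm of the first components. By concavity of the cube root, $|g_e|\le|\zeta_e|Z^{-2/3}$, where $Z$ is the contribution of the other $L-1$ cells to $M^3$. In equilibrium at unit temperature, $Z$ is independent of $A,B$ and tends to $1$. Comparison of the arithmetic and geometric means shows that $\av{Z^{-2}}_1$ stays bounded as $L\to\infty$. Therefore $\frac12\av{k_eg_e^2}_1\le1/\theta+o(1)$, by Eq.~(\ref{gram}).

As the window slides from a cell $i$ to a cell $i'$, each bond is used at most $L$ times. The $L$ bonds beyond $i'$ contribute $o(1)$. Equations (\ref{CS}) and (\ref{leq}) thus give
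\begin{equation}
2|m_i-m_{i'}|\le\big[\theta^{-1/2}+o(1)\big]\sum_{e\text{ between }i\text{ and }i'}\sqrt{m_aD_e^{\Lambda_e}}+o(1),
\label{slide}
\end{equation}
where $\Lambda_e$ is any set containing the real cells of the path within $L$ steps of $e$.

The second consequence sharpens the flux bound. Let $e=(a,b)$ lie on the path. Suppose that $\Lambda$ contains $a$ and the $L$ preceding cells, but none of the $L$ following ones. Let $\hat T$ be the mean energy of the $L$ preceding cells, and $T'$ that of $a$ and the $L$ following cells. Form $\bar f$ on these $2L+1$ cells. Under $\bar f$, given $T'$ and the velocities in $\Lambda\setminus\{a\}$, the velocity $\mathbf v_a$ has a density proportional to $[1-\epsilon_a/((L+1)T')]_+^{L-1}$. This is within $o(1)$ in $L^1$ of the Maxwellian $\mathcal M_{T'}$. In addition, $T'/\hat T\to1$ in probability, since this ratio has its equilibrium law. It follows that
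\[
\big\|f_\Lambda-f_{\Lambda\setminus\{a\}}\,\mathcal M_{\hat T}(\mathbf v_a)\big\|_1=o(1).
\]
The ratio of these two densities tends to $1$ in probability. So does its composition with $\sigma_e$, because $\|f-f\circ\sigma_e\|_1\to0$. Hence $\psi_e^\Lambda-\eta_e/\hat T\to0$ in probability. For any fixed cutoff $N$, Eqs.~(\ref{psi}) and (\ref{leq}) and the value $\av{k_e(\eta_e)_+^2}_1=1$ then give
\[
\av{k_e\psi_+^2}\le\av{k_e\min((\eta_e)_+/\hat T,N)^2}+o(1)+O(1/N)\le m_a+o(1)+O(1/N).
\]
Since $N$ is arbitrary, Eq.~(\ref{flux}) becomes
\begin{equation}
F_e^\Lambda\le[1+o(1)]\sqrt{m_aD_e^{\Lambda'}},\qquad\Lambda'\supset\Lambda\cup\{b\}.
\label{sharp}
\end{equation}

We now average these estimates over the current lines of the resistor network. The unit flow $c_e\nabla_eu/C$ has no cycles. It is therefore the probability that $e$ belongs to a random path $\Gamma$ from $V_1$ to $V_2$ along which $u$ strictly decreases \cite{LP}. Such a path is obtained by choosing each step with probability proportional to the outgoing flow. By Eq.~(\ref{balance}) and (ii),
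\[
\EG\sum_{e\in\Gamma}(\nabla_eu)^2=\mu,\qquad
\EG\sum_{e\in\Gamma}\frac{D_e}{\nabla_eu}\le\bar J\Big(\frac1\tau-1\Big)=O(1).
\]
Let $\ell=\mu^{1/4}$. We call $\Gamma$ good if $\nabla_eu\le\ell$ and $D_e\le\sqrt\ell$ on all its bonds. By Markov's inequality, $\Gamma$ is bad with probability $O(\sqrt\ell)$. We let $L\to\infty$ so slowly that $L\ell\to0$ and the errors in Eqs.~(\ref{slide}) and (\ref{sharp}) vanish on good paths. We choose $\Lambda_e=\{u\ge u_b-L\ell\}$.

For almost every $t\in(0,1)$, exactly one bond $e=(a,b)$ of $\Gamma$ has $u_b<t<u_a$. In terms of this bond, define
\[
m(t)=\EG\,m_a,\qquad
\mathcal D(t)=\EG\Big[\mathbf 1_{\rm good}\,\frac{D_e^{\Lambda_e}}{(\nabla_eu)^2}\Big],
\]
and set $m(0)=\sqrt\tau$, $m(1)=1$. Then $\int_0^1\mathcal D\le\bar J(1/\tau-1)$. A sum over the bonds of $\Gamma$ is the integral over $t$ of the summand divided by $\nabla_eu$. Averaging Eq.~(\ref{slide}) and applying the Cauchy-Schwarz inequality gives, uniformly in $t<t'$,
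\begin{equation}
2|m(t')-m(t)|\le\theta^{-1/2}\int_t^{t'}\sqrt{m\mathcal D}+o(1).
\label{one}
\end{equation}
Next take $\Lambda=\{u>t\}$ in Eq.~(\ref{balance}), with $(L+1)\ell<t<1-(L+1)\ell$. The right-hand side equals $C\,\EG[F_e^\Lambda/\nabla_eu]$, and Eq.~(\ref{sharp}) applies on good paths with $\Lambda'=\Lambda_e$. On the left-hand side, $\Lambda_e\subset\Lambda$ for each bond of a good path which crosses a level above $t+(L+1)\ell$. Thus
\begin{equation}
\bar J+\int_{t+(L+1)\ell}^1\mathcal D\le[1+o(1)]\sqrt{m(t)\mathcal D(t)}+\frac52\,\EG\Big[\mathbf 1_{\rm bad}\frac{\sqrt{D_e}}{\nabla_eu}\Big].
\label{two}
\end{equation}
The integral over $t$ of the last term is $O(\ell^{1/4})$, again by the Cauchy-Schwarz inequality.

The geometry has now disappeared. From any subsequence we extract a further one along which $\bar J$ converges, $\sqrt{\mathcal D}$ converges weakly in $L^2$, and $m$ converges uniformly. The last is possible because Eq.~(\ref{one}) gives asymptotic equicontinuity. We keep the same symbols for the limits; $\bar J>0$ by (ii). Integrate Eq.~(\ref{two}) against nonnegative test functions, and use Fatou's lemma and the weak lower semicontinuity of the $L^2$ norm. Together with Eq.~(\ref{one}), this shows that $m$ is absolutely continuous and that, almost everywhere,
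\[
\bar J+\int_t^1\mathcal D\le\sqrt{m\mathcal D},\qquad
2|m'|\le\gamma\sqrt{m\mathcal D},\qquad\gamma=\theta^{-1/2}.
\]
Define the effective temperature $\vartheta(t)=\bar J/(\bar J+\int_t^1\mathcal D)$. It increases from $\vartheta(0)\ge\tau$ to $\vartheta(1)=1$, and $\mathcal D=\bar J\vartheta'/\vartheta^2$. The two inequalities become
\begin{equation}
\bar J\le m\vartheta',\qquad
2|m'|\le\gamma\frac{\sqrt{m\bar J\vartheta'}}{\vartheta}\le\gamma\,m\frac{\vartheta'}{\vartheta}.
\label{ode}
\end{equation}
Integrating the last one from $t=0$ gives $m^2\le\tau(\vartheta/\tau)^\gamma\le Q\vartheta$, with $Q=\tau^{1-\gamma}$. The first then yields $\bar J\le\int_0^1m\vartheta'\le\sqrt Q\,\Delta\Phi$. In the other direction,
\[
\Delta\Phi=\int_0^12m^2m'\le\gamma\,Q^{5/4}\sqrt{\bar J}\int_0^1\vartheta^{1/4}\sqrt{\vartheta'}
\le\gamma\,Q^{5/4}\sqrt{\bar J\,\Delta\Phi}.
\]
Every limit point of $\Theta$ therefore lies in $[\theta Q^{-5/2},Q^{1/2}]$. Since $\gamma-1<\delta^2/2<1/450$, this gives the two powers of $\tau$ in Eq.~(\ref{res3}). For $\tau\ge1/40$ the lower bound exceeds $0.975$. For smaller $\tau$, the monotonicity of $J$ gives $\liminf\Theta\ge0.975\,(1-40^{-3/2})>0.97$. This completes (iii).

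The results also hold for hard balls in any dimension $d\ge3$, except that the upper constant in Eq.~(\ref{res2}) then depends on $d$. The normal components $A$ and $B$ have the same equilibrium law in every dimension, and only two steps need checking. First, the rate of $\omega$ in Eq.~(\ref{map}) acquires a factor proportional to $(\omega^2/2x)^{d/2-1}$, where $x$ is the energy of the donor. We may then write $\omega^2/2=\lambda x^{(d-2)/(d-1)}$, with a mark $\lambda$ whose rate does not depend on $x$. The map still preserves order, because $x-\omega^2/2$ increases with $x$ wherever it is positive. Second, $e^\psi$ acquires the factor $(\epsilon_a/\epsilon_a')^{d/2-1}$. The product of the two factors is bounded for either donor, so that Eq.~(\ref{psi}) persists with other constants.

As an illustration, consider a chain of $N$ bonds with discs of radius $\rho_{\rm m}$ and random collision thresholds $\rho_e$, independent and uniform on $[\rho_*-W,\rho_*]$. In accordance with the cubic law of Ref.~\cite{GG08}, take $c_e=(\rho_{\rm m}-\rho_e)^3$, with $\Delta=\rho_{\rm m}-\rho_*>0$. Then $\mu\to0$ and, by the law of large numbers,
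\[
NC\to\frac{2W}{\Delta^{-2}-(\Delta+W)^{-2}}\simeq2W\Delta^2\qquad(\Delta\ll W).
\]
By (ii), the conductivity vanishes as $\Delta^2$ rather than $\Delta^3$, at any pair of temperatures, and (iii) bounds the amplitude. The mean collision frequency meanwhile stays positive. More generally, (ii) shows that the heat current inherits the conduction threshold and the scaling exponents of any family of resistor networks.

In summary, the identification of conductance with collision frequency, although not exact, is accurate to $0.45\%$ in linear response on every network of confined discs, provided the bonds are combined by Kirchhoff's rules. In the macroscopic limit it remains accurate to $3\%$ for temperature ratios up to $10^{11}$, and it is never wrong by more than a fixed factor. The reason is that the energy transferred in a collision is almost parallel, in the sense of Eq.~(\ref{gram}), to an observable whose mean flux is an exact gradient. We have not shown that our constants are optimal, apart from the upper bound in linear response. Nor do we treat the deterministic billiard at a fixed distance from the collision threshold.

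\begin{thebibliography}{99}
\bibitem{F1822} J. Fourier, \emph{Th\'eorie analytique de la chaleur} (Didot, Paris, 1822).
\bibitem{K1847} G. Kirchhoff, Ann. Phys. Chem. \textbf{72}, 497 (1847).
\bibitem{BLR} F. Bonetto, J. L. Lebowitz, and L. Rey-Bellet, in \emph{Mathematical Physics 2000} (Imperial College Press, London, 2000), p.~128.
\bibitem{KMP} C. Kipnis, C. Marchioro, and E. Presutti, J. Stat. Phys. \textbf{27}, 65 (1982).
\bibitem{GG08} P. Gaspard and T. Gilbert, Phys. Rev. Lett. \textbf{101}, 020601 (2008).
\bibitem{Sasada} M. Sasada, \emph{Thermal conductivity for stochastic energy exchange models}, arXiv:1611.08866.
\bibitem{GG17} P. Gaspard and T. Gilbert, J. Stat. Mech. (2017) 043210.
\bibitem{GG26} P. Gaspard and T. Gilbert, \emph{Complementary variational principles for the thermal conductivity of stochastic energy exchange processes}, arXiv:2612.22591; see Secs.~1 and 5.3 there for the work of Gao and of Shapira.
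\bibitem{PDZ} S. Peng, C. Deng, and Y. Zou, \emph{Fourier's law in the rare-collision limit of a ball-piston chain with stochastic boundary baths}, arXiv:2612.23908.
\bibitem{HP94} L. W. Hrubesh and R. W. Pekala, J. Mater. Res. \textbf{9}, 731 (1994).
\bibitem{HS} R. A. Holley and D. W. Stroock, Commun. Math. Phys. \textbf{55}, 37 (1977).
\bibitem{FGHS} C. Franceschini, P. Gon\c{c}alves, K. Hayashi, and M. Sasada, \emph{Hydrodynamic limit for some gradient and attractive spin models}, arXiv:2505.11092.
\bibitem{SST} N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. \textbf{117}, 190601 (2016).
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks} (Cambridge University Press, 2016).
\end{thebibliography}

\end{document}
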